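\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\im}{\mathrm i}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the dispersive estimate\\ for one-dimensional quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the estimate
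$\|U^tP_cu_0\|_{l^\infty}\lesssim (1+|t|)^{-1/3}\|u_0\|_{l^1}$
of Maeda, Sasaki, Segawa, Suzuki and Suzuki for quantum walks on $\Z$.
The proof does not distinguish between the generic and the exceptional case.
It requires only an $l^{1,1}$ perturbation in both, and the constant is at most
exponential in the size of the perturbation. A single telescoping identity
replaces the Wiener algebra and the analysis of resonances.
\end{abstract}

\section{Introduction and main result}

This paper concerns the decay in time of quantum walks (QWs) on $\Z$ whose coin
depends on the position. A state is an element $u=(u_\uparrow,u_\downarrow)^\top$
of $\cH:=l^2(\Z,\C^2)$. One step of the walk is the unitary operator
$U=S\hat C$, where
\[
(Su)(x)=\begin{pmatrix}u_\uparrow(x-1)\\ u_\downarrow(x+1)\end{pmatrix},\qquad
(\hat Cu)(x)=e^{\im\theta(x)}
\begin{pmatrix}\beta(x)&\overline{\alpha(x)}\\
-\alpha(x)&\overline{\beta(x)}\end{pmatrix}u(x),
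\]
with $\theta(x)\in\R$ and $|\alpha(x)|^2+|\beta(x)|^2=1$. We write
$\br x=(1+x^2)^{1/2}$, and $f\in l^{1,\sigma}$ means
$\sum_x\br x^\sigma|f(x)|<\infty$.

For a constant coin, the decay rate $\br t^{-1/3}$ from $l^1$ to $l^\infty$ is
due to Sunada and Tate \cite{ST}. Maeda, Sasaki, Segawa, Suzuki and Suzuki
\cite{MSSSS} extended it to perturbed coins. They call $U$ \emph{exceptional} if
$Uu=zu$ has a nonzero bounded solution at some edge $z$ of the essential
spectrum, and \emph{generic} otherwise. Their theorem assumes an $l^{1,1}$
perturbation in the generic case and an $l^{1,2}$ perturbation in the
exceptional case.

Their proof follows a scheme developed for Schr\"odinger operators
\cite{Weder,GS,CT,EKT}: the Jost solutions and the scattering coefficients are
shown to have absolutely summable Fourier series. To do so one inverts a
Wronskian by Wiener's lemma, after dividing out its zeros in the exceptional
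case. For discrete Schr\"odinger and Dirac operators, a finer study of these
zeros removes the need for a second moment \cite{EKT,KT}. Time-averaged return
probabilities for related half-line operators were recently estimated in
\cite{AOP}.

We work under the following hypothesis throughout.

\begin{assumption}[$l^{1,1}$ perturbation]\label{ass}
We have $|\alpha(x)|<1$ for every $x\in\Z$, and
$\alpha(\cdot)-\alpha_0,\ \theta(\cdot)\in l^{1,1}$ for some $\alpha_0$ with
$0<|\alpha_0|<1$.
\end{assumption}

Put $\rho(x):=|\beta(x)|$, $\rho_0:=\sqrt{1-|\alpha_0|^2}$ and
\[
q(x):=\frac{|\alpha(x)-\alpha_0|+|\theta(x)|}{\rho(x)},\qquad
Q:=\sum_{x\in\Z}\br x q(x).
\]
Since $0<\rho(x)\to\rho_0>0$, the number $Q$ is finite. The essential spectrum
of $U$ is
\[
\Sigma:=\{e^{\im\lambda}\mid \lambda\in\R,\ |\cos\lambda|\le\rho_0\}
\]
(see section \ref{sec:transfer}). Let $P_c:=1_\Sigma(U)$ be the corresponding
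spectral projection.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, $P_c$ is the projection onto the continuous subspace
of $U$, and
\begin{equation}\label{disp}
\|U^tP_cu_0\|_{l^\infty}\le c\,e^{cQ}\br t^{-1/3}\|u_0\|_{l^1},\qquad t\in\Z,
\end{equation}
where $c$ depends only on $\alpha_0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains both cases of the main theorem of \cite{MSSSS}.
There $P_c$ is written as a Riesz integral around $\Sigma$, which equals
$1_\Sigma(U)$ by the spectral theorem whenever it is defined. Appendix
\ref{sec:app} shows that it is always defined under Assumption \ref{ass}. The
appendix is not used in the proof of Theorem \ref{thm:main}.
\end{remark}

Let us describe the idea. As in the works above, we write the kernel of $U^tP_c$
in terms of Jost solutions and obtain integrals
$\int_0^\pi e^{\im(t\lambda(\xi)+n\xi)}f(\xi)\,d\xi$. The difficulty has been the
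regularity of $f$ at the edges $\xi=0,\pi$, where the group velocity
$v=\lambda'$ vanishes. Two observations remove it.

First, such regularity is not needed. The rate $|t|^{-1/3}$ comes from the middle
of the band, while near the edges the phase gives $|t|^{-1/2}$. We can therefore
lose a logarithm there, and the bound $|f|+v|f'|=O(1)$ is enough.

Second, this bound holds whether or not there is a resonance. For a matrix Jost
solution $F$, the increments in $x$ of $F^{-1}\partial_\xi F$ are given exactly by
$F^*F$, see \eqref{delay}. Summing them bounds the derivatives of the Jost
solutions and of the scattering coefficients at once. The constants depend only
on $\alpha_0$ and $Q$, so it suffices to treat finitely supported perturbations,
for which the Jost solutions are finite products of matrices.

The ingredients have the following sources. The transfer matrix form of the walk
is the one used in \cite{MSSSS}, after \cite{CGMV,FO}. Identity \eqref{delay} is
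a discrete form of the time delay formula of Wigner and Smith
\cite{Wigner,Smith}; compare the Wronskian identity in
\cite[Lemma 2.4]{Teschl}. For Schr\"odinger operators with a first moment, bounds
of order $1/k$ on the derivative of the Jost functions in the momentum $k$ are
classical \cite{DT}. Eigenfunction expansions for QWs appear in
\cite{Morioka,Tate}. No result of these works is assumed below. Besides basic
spectral theory, we quote only the van der Corput lemma.

Section \ref{sec:transfer} introduces the transfer matrices, and section
\ref{sec:free} treats the constant coin and the oscillatory integral. Section
\ref{sec:jost} contains the key estimate. Section \ref{sec:scat} derives the
eigenfunction expansion, and section \ref{sec:proof} completes the proof.

The letter $c$ denotes positive constants depending only on $\alpha_0$, and
$A\lesssim B$ means $A\le ce^{cQ}B$. Matrices carry the operator norm, $e_1,e_2$
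is the standard basis of $\C^2$, and $\sigma_3=\mathrm{diag}(1,-1)$. A prime
denotes $\partial_\xi$.

\section{Gauge transformation and transfer matrices}\label{sec:transfer}

Define unimodular numbers by $\omega(0)=1$ and
$\omega(x+1)=\omega(x)\overline{\beta(x)}/\rho(x)$, and set
\[
(Ju)(x):=\omega(x)\begin{pmatrix}u_\downarrow(x-1)\\ u_\uparrow(x)\end{pmatrix},
\qquad \cC:=JUJ^{-1}.
\]
The operators $J^{\pm1}$ are unitary on $\cH$ and have norm at most $\sqrt2$ on
$l^1$ and $l^\infty$. Hence it suffices to prove the theorem for $\cC$. For
$\lambda\in\C$ let
\[
T_\lambda(x):=\frac1{\rho(x)}
\begin{pmatrix}e^{\im(\lambda-\theta(x))}&\alpha(x)\\
\overline{\alpha(x)}&e^{-\im(\lambda-\theta(x))}\end{pmatrix},\qquad
T_{0,\lambda}:=\frac1{\rho_0}
\begin{pmatrix}e^{\im\lambda}&\alpha_0\\
\overline{\alpha_0}&e^{-\im\lambda}\end{pmatrix}.
\]
We usually omit the subscript $\lambda$.

\begin{lemma}\label{lem:transfer}
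For $k,g\in\cH$, the equation $(\cC-e^{\im\lambda})k=(\cC+e^{\im\lambda})g$ holds
if and only if
\begin{equation}\label{inhom}
(k-\sigma_3g)(x+1)=T(x)(k+\sigma_3g)(x),\qquad x\in\Z.
\end{equation}
In particular, $\cC\phi=e^{\im\lambda}\phi$ is equivalent to
\begin{equation}\label{rec}
\phi(x+1)=T(x)\phi(x),\qquad x\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
With $Ju=k-g$ and $Jw=k+g$, the equation reads $Uu=e^{\im\lambda}w$. Writing
$\zeta=e^{\im(\lambda-\theta(x))}$ and omitting the argument $x$, this means
\[
\beta u_\uparrow+\bar\alpha u_\downarrow=\zeta w_\uparrow(x+1),\qquad
-\alpha u_\uparrow+\bar\beta u_\downarrow=\zeta w_\downarrow(x-1).
\]
Solving the second equation for $u_\downarrow$ and substituting in the first, we
get the equivalent system
\[
\bar\beta\begin{pmatrix}u_\downarrow(x)\\ w_\uparrow(x+1)\end{pmatrix}
=\begin{pmatrix}\zeta&\alpha\\ \bar\alpha&\zeta^{-1}\end{pmatrix}
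\begin{pmatrix}w_\downarrow(x-1)\\ u_\uparrow(x)\end{pmatrix}.
\]
Multiplied by $\omega(x)/\rho(x)$, this is \eqref{inhom}.
\end{proof}

The lemma shows that $\cC$ does not depend on the phases of $\beta$, so we assume
$\beta=\rho$ from now on. Then $U$ is a compact perturbation of the walk with
constant parameters $(\alpha,\beta,\theta)=(\alpha_0,\rho_0,0)$, whose Fourier
symbol has determinant $1$ and trace $2\rho_0\cos\xi$. By Weyl's theorem,
$\sigma_{\mathrm{ess}}(U)=\Sigma$. Moreover, conjugation by $(-1)^x$ turns $U$
into $-U$ and preserves all $l^p$ norms. We therefore only need to consider the
upper arc $\Sigma_+:=\Sigma\cap\{\Im z>0\}$.

Both $T=T(x)$ and $T=T_0$ satisfy
\begin{equation}\label{dT}
\det T=1,\qquad \partial_\lambda T=\frac\im2(\sigma_3T+T\sigma_3).
\end{equation}
For real $\lambda$ they belong to the set $\cM$ of matrices
$\left(\begin{smallmatrix}\bar a&b\\ \bar b&a\end{smallmatrix}\right)$ with
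$|a|>|b|$. This set is a group, and direct multiplication gives
\begin{equation}\label{flux}
(\det X)\,X^{-1}\sigma_3=\sigma_3X^*,\qquad X\in\cM.
\end{equation}
Finally, set $V(x):=T(x)^{-1}-T_0^{-1}$. Since
$|\rho(x)-\rho_0|\le2|\alpha(x)-\alpha_0|/\rho_0$, comparing entries yields
\begin{equation}\label{V}
\|T(x)-T_0\|+\|V(x)\|\le c\,q(x),\qquad\lambda\in\R.
\end{equation}

\section{The unperturbed case}\label{sec:free}

We parametrize $\Sigma_+$ by $e^{\im\lambda(\xi)}$, $0\le\xi\le\pi$, where
$\lambda(\xi):=\arccos(\rho_0\cos\xi)$. Since
$\sin^2\lambda=|\alpha_0|^2+\rho_0^2\sin^2\xi$, the velocity $v:=\lambda'$
satisfies
\begin{equation}\label{v}
v=\frac{\rho_0\sin\xi}{\sin\lambda},\qquad
1-v^2=\frac{|\alpha_0|^2}{\sin^2\lambda},\qquad
v'=\frac{\rho_0|\alpha_0|^2\cos\xi}{\sin^3\lambda}.
\end{equation}
In particular $v$ is comparable to $\sin\xi$, and $0\le v\le\rho_0<1$. Until the
appendix, the transfer matrices are evaluated at $\lambda=\lambda(\xi)$.

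With $\eta:=-\im\overline{\alpha_0}/|\alpha_0|$, put
\[
\Phi:=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1+v}&\bar\eta\sqrt{1-v}\\
\eta\sqrt{1-v}&\sqrt{1+v}\end{pmatrix},\qquad
F_0(x):=\Phi\,e^{\im\xi x\sigma_3}.
\]
The matrix $\Phi$ is real analytic on $[0,\pi]$, with $\|\Phi\|\le2$ and
$\det\Phi=v$. By \eqref{v},
\[
T_0-e^{\im\xi}=\frac{\im\sin\lambda}{\rho_0}
\begin{pmatrix}1-v&-\bar\eta\sqrt{1-v^2}\\ \eta\sqrt{1-v^2}&-1-v\end{pmatrix},
\]
and this matrix annihilates $\Phi e_1$. An element of $\cM$ is determined by its
first column, so $T_0\Phi=\Phi e^{\im\xi\sigma_3}$ for $0<\xi<\pi$. Thus
$F_0(x+1)=T_0F_0(x)$.

The Cayley--Hamilton theorem gives
$T_0^n\sin\xi=T_0\sin(n\xi)-\sin((n-1)\xi)$ for $n\in\Z$. Therefore
\begin{equation}\label{powers}
\|T_0^n\|\le c\min(\br n,1/v),\qquad n\in\Z,
\end{equation}
and the bound $c\br n$ extends to $\xi=0,\pi$ by continuity.

For scalar or matrix valued $f\in C^1(0,\pi)$ we set
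\[
\|f\|_*:=\sup_{0<\xi<\pi}\big(\|f(\xi)\|+v(\xi)\|f'(\xi)\|\big).
\]
Note that $\|fg\|_*\le\|f\|_*\|g\|_*$ and $\|f^*\|_*=\|f\|_*$.

\begin{lemma}\label{lem:osc}
For all $t,n\in\Z$,
\[
\Big\|\int_0^\pi e^{\im(t\lambda(\xi)+n\xi)}f(\xi)\,d\xi\Big\|
\le c\br t^{-1/3}\|f\|_*.
\]
\end{lemma}

\begin{proof}
We use the van der Corput lemma \cite[Chapter VIII, \S1.2]{Stein}: if $p$ is real
and smooth on a compact interval $I$, and $|p^{(j)}|\ge\mu>0$ on $I$ for some
$j\ge2$, then
\[
\Big|\int_Ie^{\im p}f\Big|\le c_j\,\mu^{-1/j}\Big(\sup_I|f|+\int_I|f'|\Big),
\]
where $c_j$ depends only on $j$.

We may assume that $f$ is scalar, $\|f\|_*=1$ and $|t|\ge2$. By \eqref{v}, the
only zero of $\lambda''$ in $[0,\pi]$ is $\pi/2$, and it is simple. Fix
$\delta\in(0,1)$ such that $\lambda'''\neq0$ for $|\xi-\pi/2|\le\delta$. On this
interval $|f'|\le c$, so it contributes at most $c|t|^{-1/3}$. The intervals of
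length $1/|t|$ adjacent to $0$ and $\pi$ contribute at most $2/|t|$. On the two
remaining intervals we have $|\lambda''|\ge1/c$ and
$\int|f'|\le\int v^{-1}\le c\log|t|$. They contribute at most
$c|t|^{-1/2}\log|t|\le c|t|^{-1/3}$.
\end{proof}

\section{Jost solutions}\label{sec:jost}

In this section and the next we assume that $q(x)=0$ for $|x|\ge N$, and that
$0<\xi<\pi$. No constant will depend on $N$.

Let $F_\pm(x)$ be the $2\times2$ matrix solution of \eqref{rec} which equals
$F_0(x)$ for $\pm x\ge N$. It is obtained from $F_0(\pm N)$ by multiplying by
finitely many matrices $T(y)^{\pm1}$. Hence it is real analytic in $\xi$, and
\[
F_\pm(x)\in\cM,\qquad \det F_\pm(x)=v.
\]

\begin{lemma}\label{lem:jost}
We have
\[
\sup_{\pm x\ge0}\|F_\pm(x)\|\lesssim1,\qquad
\sum_{\pm x\ge0}\|F_\pm(x)-F_0(x)\|\lesssim\frac1v.
\]
\end{lemma}

\begin{proof}
Iterating $F_+(x)=T_0^{-1}F_+(x+1)+V(x)F_+(x+1)$ gives
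\begin{equation}\label{duhamel}
F_+(x)-F_0(x)=\sum_{y\ge x}T_0^{x-y}V(y)F_+(y+1).
\end{equation}
For $x\ge0$, \eqref{V} and the first bound in \eqref{powers} yield
\[
\|F_+(x)\|\le s(x):=2+c\sum_{y\ge x}\br yq(y)\|F_+(y+1)\|.
\]
Here $s(x)=2$ for $x\ge N$, and $s(x)\le(1+c\br xq(x))s(x+1)$. Hence
$s(x)\le2e^{cQ}$. Returning to \eqref{duhamel} with the second bound in
\eqref{powers}, we get
\[
\sum_{x\ge0}\|F_+(x)-F_0(x)\|\lesssim\frac1v\sum_{x\ge0}\sum_{y\ge x}q(y)
\le\frac{2Q}v.
\]
The proof for $F_-$ is the same, starting from
\[
F_-(x)-F_0(x)=\sum_{y<x}T_0^{x-y-1}(T(y)-T_0)F_-(y).\qedhere
\]
\end{proof}

All the derivative bounds we need come from the next proposition.

\begin{proposition}\label{prop:key}
Let $L_\pm(x):=F_\pm(x)^{-1}F_\pm'(x)$. Then
\[
\|L_\pm(x)-\im x\sigma_3\|\lesssim\frac1v,\qquad\pm x\ge0.
\]
\end{proposition}

\begin{proof}
Let $F$ be one of $F_+,F_-,F_0$, let $T$ be its transfer matrix at $x$, and put
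$L:=F^{-1}F'$. Differentiating $F(x+1)=TF(x)$ and using \eqref{dT} and
$\lambda'=v$, we find
\[
F'(x+1)=TF'(x)+\frac{\im v}2\big(\sigma_3F(x+1)+T\sigma_3F(x)\big).
\]
Multiply on the left by $F(x+1)^{-1}=F(x)^{-1}T^{-1}$. Since
$vF^{-1}\sigma_3=\sigma_3F^*$ by \eqref{flux}, we obtain
\begin{equation}\label{delay}
L(x+1)-L(x)=\frac\im2\,\sigma_3\big(F(x+1)^*F(x+1)+F(x)^*F(x)\big).
\end{equation}
Subtract this identity for $F_0$ from the one for $F_\pm$, and sum. As $L_\pm$
and $L_0:=F_0^{-1}F_0'$ agree for $\pm x\ge N$, Lemma \ref{lem:jost} gives
\[
\|L_\pm(x)-L_0(x)\|\le\sum_{\pm y\ge0}\|F_\pm(y)^*F_\pm(y)-F_0(y)^*F_0(y)\|
\lesssim\frac1v,\qquad\pm x\ge0.
\]
Finally, $\|L_0(x)-\im x\sigma_3\|=\|\Phi^{-1}\Phi'\|\le c/v$.
\end{proof}

\section{Scattering theory}\label{sec:scat}

The matrix $M:=F_+(x)^{-1}F_-(x)$ does not depend on $x$. It lies in $\cM$ and has
determinant $1$, so
\[
M=\begin{pmatrix}\bar a&b\\ \bar b&a\end{pmatrix},\qquad|a|^2=1+|b|^2.
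\]
Let $\Psi(x)$ be the matrix with columns $a^{-1}F_+(x)e_1$ and $a^{-1}F_-(x)e_2$.
It solves \eqref{rec}, and
\begin{equation}\label{Psi}
\Psi(x)=F_\pm(x)A_\pm,\qquad
A_+:=\begin{pmatrix}1/a&b/a\\0&1\end{pmatrix},\quad
A_-:=\begin{pmatrix}1&0\\-\bar b/a&1/a\end{pmatrix}.
\end{equation}
The number $1/a$ is the transmission coefficient, and $b/a$, $-\bar b/a$ are the
reflection coefficients.

\begin{lemma}\label{lem:Psi}
For every $x\in\Z$ we can write
$\Psi(x)=e^{\im\xi x}B_1(x)+e^{-\im\xi x}B_2(x)$ with $\|B_j(x)\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Put $m_\pm(x):=F_\pm(x)e^{-\im\xi x\sigma_3}$. Then
$m_\pm'=F_\pm(L_\pm-\im x\sigma_3)e^{-\im\xi x\sigma_3}$, so
$\|m_\pm(x)\|_*\lesssim1$ for $\pm x\ge0$ by Lemma \ref{lem:jost} and Proposition
\ref{prop:key}.

Next, $M'=ML_-(0)-L_+(0)M$ and $\|M\|\le2|a|$. Proposition \ref{prop:key}
therefore gives $|a'/a|+|b'/a|\lesssim1/v$. Since $|1/a|\le1$ and $|b/a|\le1$, the
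quotient rule shows that $\|A_\pm\|_*\lesssim1$. By \eqref{Psi}, we can take
$B_j(x):=m_\pm(x)e_je_j^\top A_\pm$ for $\pm x\ge0$.
\end{proof}

For an operator $K$ on $\cH$ we write $K(x,y)$ for its $2\times2$ matrix kernel.

\begin{proposition}\label{prop:exp}
Let $h$ be a continuous function on the unit circle whose support is contained in
the open arc $\{e^{\im\lambda(\xi)}\mid0<\xi<\pi\}$. Then
\[
h(\cC)(x,y)=\frac1{2\pi}\int_0^\pi h(e^{\im\lambda(\xi)})\,
\Psi(x)\Psi(y)^*\,d\xi.
\]
\end{proposition}

\begin{proof}
For $\Im\lambda>0$ let
$K_\lambda:=(\cC+e^{\im\lambda})(\cC-e^{\im\lambda})^{-1}$. Its Hermitian part is
the Poisson kernel evaluated at $\cC$, so
\begin{equation}\label{poisson}
h(\cC)=\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int_0^{2\pi}h(e^{\im\lambda})\,
\frac{K_{\lambda+\im\varepsilon}+K_{\lambda+\im\varepsilon}^*}2\,d\lambda.
\end{equation}
The functions $\lambda$ and $\Phi$, and hence $F_\pm(x)$, $a$ and $\Psi(x)$, extend
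holomorphically to a complex neighborhood of $(0,\pi)$ independent of $x$, on
which $\det\Psi=v/a\ne0$. Since $\lambda'>0$, the inverse function $\xi(\lambda)$
is holomorphic near any compact subinterval of $(\lambda(0),\lambda(\pi))$, and
$\Im\xi>0$ there when $\Im\lambda>0$ is small. We claim that for such $\lambda$
\begin{equation}\label{K}
K_\lambda(x,y)=\Psi(x)\big(\sgn(x-y)+\sigma_3\big)\Psi(y)^{-1}\sigma_3,
\end{equation}
where $\sgn0=0$. Fix $y$, call the right side $k(x)$, and let $g(x)$ be
$\delta_{x,y}$ times the identity matrix. Then
\[
(k\pm\sigma_3g)(x)=\Psi(x)\big(\sgn(x-y\pm\tfrac12)+\sigma_3\big)
\Psi(y)^{-1}\sigma_3,
\]
so \eqref{inhom} holds. For $x>y$ only the first column of $\Psi(x)$ enters
$k(x)$, and for $x<y$ only the second. Thus $k(x)=O(e^{-|x|\Im\xi})$, and Lemma
\ref{lem:transfer} proves \eqref{K}.

Consequently, in the kernel of \eqref{poisson} we may set $\varepsilon=0$, with
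$K_\lambda(x,y)$ given by \eqref{K}. For real $\xi$, \eqref{flux} and \eqref{Psi}
give
\[
\Psi(y)^{-1}\sigma_3=\frac1vH\Psi(y)^*,\qquad
H:=A_+^{-1}\sigma_3(A_+^{-1})^*=\begin{pmatrix}1&b\\ \bar b&-1\end{pmatrix}.
\]
Since $H=H^*$, the terms with $\sgn$ cancel in the Hermitian part, and
\[
\frac{K_\lambda(x,y)+K_\lambda(y,x)^*}2
=\frac1v\Psi(x)\frac{\sigma_3H+H\sigma_3}2\Psi(y)^*=\frac1v\Psi(x)\Psi(y)^*.
\]
It remains to substitute $d\lambda=v\,d\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to a general coin satisfying Assumption \ref{ass}.

\begin{lemma}\label{lem:noev}
The operator $\cC$ has no eigenvalue in the closed arc $\Sigma_+$.
\end{lemma}

\begin{proof}
Let $0\le\xi\le\pi$ and let $\phi\in\cH$ solve \eqref{rec}. For $x\ge0$ put
$\psi(x):=\sum_{y\ge x}T_0^{x-y}V(y)\phi(y+1)$. By \eqref{V} and \eqref{powers},
\begin{equation}\label{tail}
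\sup_{x\ge n}\|\psi(x)\|\le c\Big(\sum_{y\ge n}\br yq(y)\Big)
\sup_{x\ge n}\|\phi(x)\|,\qquad n\ge0.
\end{equation}
The difference $d=\phi-\psi$ satisfies $d(x+1)=T_0d(x)$ and tends to $0$. Both
eigenvalues of $T_0$ have modulus $1$, so $d=0$. For large $n$, \eqref{tail} now
forces $\phi(n)=0$, and hence $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:noev} and the symmetry between the two arcs, $\Sigma$ contains
no eigenvalue. The spectrum outside $\Sigma$ is discrete, so $P_c$ is the
projection onto the continuous subspace.

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and
$\chi=1$ on $[2,\infty)$. For $t\in\Z$ and $\varepsilon>0$ define
\[
h_\varepsilon(e^{\im\lambda(\xi)}):=e^{\im t\lambda(\xi)}\chi(v(\xi)/\varepsilon)
\]
on $\Sigma_+$, and $h_\varepsilon:=0$ on the rest of the circle. Since $s\chi'(s)$
and $v'$ are bounded, $\|\chi(v/\varepsilon)\|_*\le c$ uniformly in $\varepsilon$.

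Let $\cC_N$ be obtained from $\cC$ by replacing $(\alpha(x),\beta(x),\theta(x))$
with $(\alpha_0,\rho_0,0)$ for $|x|\ge N$. This does not increase $Q$. By
Proposition \ref{prop:exp} and Lemma \ref{lem:Psi}, $h_\varepsilon(\cC_N)(x,y)$ is
a sum of four integrals of the form in Lemma \ref{lem:osc}, with $n=\pm x\pm y$
and $\|f\|_*\lesssim1$. Hence
\[
\|h_\varepsilon(\cC_N)(x,y)\|\lesssim\br t^{-1/3}
\]
uniformly in $x$, $y$, $N$ and $\varepsilon$.

As $N\to\infty$ we have $\cC_N\to\cC$ in norm, and so
$h_\varepsilon(\cC_N)\to h_\varepsilon(\cC)$, because $h_\varepsilon$ is
continuous. As $\varepsilon\downarrow0$, $h_\varepsilon(z)$ converges boundedly to
$z^t1_{\Sigma_+}(z)$ except at the two endpoints of $\Sigma_+$, which are not
eigenvalues. Thus $h_\varepsilon(\cC)\to\cC^t1_{\Sigma_+}(\cC)$ strongly, and
\[
\sup_{x,y\in\Z}\big\|\big(\cC^t1_{\Sigma_+}(\cC)\big)(x,y)\big\|
\lesssim\br t^{-1/3}.
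\]
By the reductions of section \ref{sec:transfer}, this proves \eqref{disp}.
\end{proof}

\appendix
\section{Finiteness of the discrete spectrum}\label{sec:app}

The following statement shows that $\Sigma$ is isolated in the spectrum, so that
$P_c$ is also a Riesz projection. We adapt a classical argument for
Schr\"odinger operators, see \cite[Chapter 3]{Marchenko}.

\begin{proposition}
Under Assumption \ref{ass}, $U$ has finitely many eigenvalues.
\end{proposition}

\begin{proof}
Suppose that $\cC$ has distinct eigenvalues $e^{\im\lambda_j}\notin\Sigma$, $j\ge1$,
with $\lambda_j\in[0,2\pi]$. Normalize the eigenvectors by $\|\phi_j(0)\|=1$. The
matrix $T_{0,\lambda_j}$ has a real eigenvalue $\mu_j$ with $0<|\mu_j|<1$, and a
corresponding unit eigenvector $w_j$. The eigenvalues of
$D_j:=\mu_jT_{0,\lambda_j}^{-1}$ are $1$ and $\mu_j^2$. Hence
$D_j^{n+1}-D_j^n=\mu_j^{2n}(D_j-1)$, and $\|D_j^n\|\le c\br n$ for $n\ge0$.

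By \eqref{V} and a Neumann series, for a large $n_0$ independent of $j$ the
equation
\[
m(x)=w_j+\mu_j\sum_{y\ge x}D_j^{y-x}V(y)m(y+1),\qquad x\ge n_0,
\]
with $V$ taken at $\lambda_j$, has a solution with $\sup_x\|m(x)-w_j\|\le1/10$.
Then $\mu_j^xm(x)$ solves \eqref{rec} for $x\ge n_0$. Its determinant with
$\phi_j(x)$ is constant and tends to $0$, so the two are proportional. Together
with the same argument at $-\infty$, this gives
\begin{equation}\label{parallel}
\|\mu_j^{n_0-|x|}\phi_j(x)-\phi_j(\pm n_0)\|\le\tfrac14\|\phi_j(\pm n_0)\|,
\qquad\pm x\ge n_0.
\end{equation}
Pass to a subsequence along which $\lambda_j$ and $\phi_j(0)$ converge and $\mu_j$
has a fixed sign. By \eqref{rec}, each $\phi_j(x)$ has a nonzero limit. For large
$j\ne l$ we therefore have $\Re\big(\phi_j(x)^*\phi_l(x)\big)>0$ for $|x|\le n_0$,
and by \eqref{parallel} also for $|x|>n_0$. This contradicts the orthogonality of
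$\phi_j$ and $\phi_l$.
\end{proof}

\end{document}
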